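\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Quantization of Hitchin spectral curves]
{A local proof of the quantization of Hitchin spectral curves
by the Eynard-Orantin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dumitrescu and Mulase states that the Eynard-Orantin theory
quantizes the generic $SL(2,\bC)$ Hitchin spectral curves over a curve of
genus at least $2$. We give a short proof, made of one Cauchy integral and
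one comparison of pole orders. It shows that the Eynard-Orantin wave
function generates the $\hbar$-deformed $D$-module of the Schr\"odinger
operator near every point of the base, including the branch points.
The original formulation needs one correction: the canonically normalized
wave function solves the Schr\"odinger equation only after a holomorphic
change of generator. We prove that this correction cannot be avoided.
For the differential version of the recursion, we derive the uncorrected
equation in a few lines.
\end{abstract}

\subjclass[2020]{Primary: 14H60, 14H81; Secondary: 34E20}
\keywords{Quantum curve; Hitchin spectral curve; topological recursion;
loop equation; WKB approximation}

\maketitle
\tableofcontents

\section{Introduction and the main results}
\label{sect:intro}

A \textbf{quantum curve} replaces the equation of a curve in a cotangent
bundle by a linear differential equation with a parameter $\hbar$.
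The curve is recovered as the \textbf{semi-classical limit}. One expects
to travel in the opposite direction by means of the
\textbf{topological recursion} of Eynard and Orantin \cite{EO}.
Dumitrescu and Mulase \cite{DM1} formulated this as a theorem about
the spectral curves of Hitchin \cite{H}. The aim of this paper is to
prove their theorem by a short local argument, and to determine the exact
form in which it holds.

\subsection{Hitchin spectral curves and their wave functions}

Let $C$ be a smooth complex projective curve of genus at least $2$, and
let $s\in H^0(C,K_C^{\otimes2})$ have simple zeros. These zeros are called
the \textbf{caustics}. With $\eta$ the tautological $1$-form on $T^*C$,
the equation $\eta^{\otimes 2}+\pi^*s=0$ defines a smooth double cover
$\pi:\Sigma_s\to C$, the \textbf{spectral curve}. In a coordinate $x$ on
$C$ we write $\eta=y\,dx$, so that $y^2+s(x)=0$. A prime stands for $d/dx$.

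We fix a projective atlas on $C$, for instance the one given by
uniformization, and a square root of $K_C$. By a \textbf{disc} we mean an
open set $U=\{|x|<\rho\}$ in a projective coordinate $x$, having no
caustic except possibly $x=0$. The discs cover $C$. On each of them we
have the \textbf{Schr\"odinger operator}
\begin{equation}
\label{eq:P}
P_s=\hbar^2\frac{d^2}{dx^2}+s(x),
\end{equation}
a section of the sheaf $\cD^\hbar=\cO_C[[\hbar]][\hbar\, d/dx]$.

The \textbf{integral recursion} \eqref{eq:TR} of Eynard and Orantin
produces differentials $W_{g,n}$ on $\Sigma_s^n$. The
\textbf{free energies} $F_{g,n}$ over $U$ are symmetric primitives of
$W_{g,n}$ on $\pi^{-1}(U)^n$ whose sums over the fibers of $\pi$ vanish.
They are unique when $U$ contains a caustic. As in \cite{DM1}, the
\textbf{wave function} is
\begin{equation}
\label{eq:Psi}
\Psi=\exp\sum_{m\ge0}\hbar^{m-1}S_m,\qquad
S_1=-\half\log y,\qquad
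S_m=\sum_{2g-2+n=m-1}\frac{F_{g,n}(z,\dots,z)}{n!}\quad(m\ne1).
\end{equation}

\subsection{The main result}

\begin{thm}[Main Theorem]
\label{thm:main}
Every quadratic differential on $C$ with simple zeros has a neighborhood
$V\subset H^0(C,K_C^{\otimes2})$ such that the family
$\{\Sigma_s\}_{s\in V}$ is quantized by the Eynard-Orantin theory, in the
following sense.
\begin{enumerate}
\item The modules $\cD^\hbar/\cD^\hbar P_s$ glue to a $\cD^\hbar$-module
$E_s$ on $C[[\hbar]]$, locally free of rank $2$ over $\cO_C[[\hbar]]$.
\item Let $U$ be a disc, with or without a caustic, and let $\Psi$ be formed
from any free energies over $U$. There is a unique operator
$$
P_{s,U}=\Big(\hbar\frac{d}{dx}\Big)^2+a_1\,\hbar\frac{d}{dx}+a_2,
\qquad a_1,a_2\in\cO(U)[[\hbar]],
$$
with $P_{s,U}\Psi=0$, and $E_s|_U\cong\cD^\hbar/\cD^\hbar P_{s,U}$.
Modulo $\hbar$ we have $a_1\equiv0$ and $a_2\equiv s$, so the
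semi-classical limit is $\Sigma_s$.
\item If $U$ has no caustic, then the free energies over $U$ can be chosen
so that $P_s\Psi=0$.
\end{enumerate}
The construction depends holomorphically on $s\in V$.
\end{thm}

This is \cite[Theorem~1.1]{DM1}, with the same hypotheses, the same
recursion and the same formula for $\Psi$. There is one difference.
In \cite{DM1} it is further asserted that the free energies are functions
on all of $\Sigma_s^n$, and that the uniquely normalized ones give
$P_s\Psi=0$ exactly. We do not prove these two assertions, because they are
false for every $C$ and $s$.

\begin{prop}
\label{prop:no}
Let $\Psi$ be formed from the unique free energies over a disc with a
caustic. Then $dS_2$ does not extend to a single-valued form on $\Sigma_s$.
Moreover, $\Psi$ is not annihilated by
\begin{enumerate}
\item[(a)] the operator \eqref{eq:P}, in any local coordinate $x$,
projective or not; or by
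\item[(b)] any global operator $(\hbar\,d/dx)^2+a_1\hbar\,d/dx+a_2$ with
$x\in\bC(C)\setminus\bC$, $a_1\in\hbar\,\bC(C)[[\hbar]]$ and
$a_2\in\bC(C)[[\hbar]]$, whatever the choice of $S_1$.
\end{enumerate}
\end{prop}

The argument of \cite{DM1} converts the integral recursion into a
\textbf{differential recursion}, recalled in \eqref{eq:PDE}, by moving a
contour across $\Sigma_s$. This step fails because the recursion kernel is
multivalued in the variable of integration. The later paper \cite{DM3}
distinguishes the two recursions and states the quantization in terms of
the differential one. We prove that version as well.

\begin{thm}
\label{thm:PDE}
Let $F_{g,n}$, $2g-2+n>0$, be symmetric holomorphic functions on the powers
of a small open set of $\Sigma_s$ without ramification points. Suppose that
they satisfy the differential recursion \eqref{eq:PDE}, and define $\Psi$ by
\eqref{eq:Psi} with $dS_0=\eta$. Then
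$$
P_s\Psi=\hbar^2\big(S_1''+(S_1')^2+2S_0'S_2'\big)\Psi.
$$
Hence $P_s\Psi=0$ to all orders if and only if the initial value
$S_2=F_{1,1}+\frac16F_{0,3}$ is the one prescribed by the WKB method.
\end{thm}

\subsection{Earlier work, and the idea of the proof}

The approach through the differential recursion is developed in
\cite{DM1,DM2,DM3}. For the integral recursion, Bouchard and Eynard
\cite{BE} treat a large class of spectral curves of genus $0$. In genus $1$,
Bouchard, Chidambaram and Dauphinee \cite{BCD} found that the operator they
obtain for the perturbative wave function is not a quantum curve.
Proposition~\ref{prop:no} is a counterpart of their observation. Over the
base $\mathbb{P}^1$, quantum curves for spectral curves of positive genus
are constructed in \cite{I,MO,EG,EGMO}, and recently in \cite{GZ}. These
works obtain global equations for a different wave function, which is
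completed by theta functions.

Our proof takes place in one disc. It uses no global residue calculation,
theta functions, isomonodromic systems or variational formulas. We let the
wave function depend on an auxiliary divisor $\Delta$. Cauchy's formula
turns the loop equation into $P_s\Psi_\Delta=\hbar\cL\Psi_\Delta$, where
$\cL$ differentiates only with respect to $\Delta$. We never evaluate the
right-hand side. It is enough that $\cL$ cannot raise the order of a pole
at the caustic, whereas $d/dx$ does.

Several ingredients are borrowed. The loop equation is standard \cite{BEO}.
Its use to derive differential equations for wave functions of divisors is
found in \cite{BeE,BE,EG}. Our Proposition~\ref{prop:eq} is a local
form of the equation of Eynard and Garcia-Failde \cite{EG}, which is of the
type introduced in \cite{BPZ}. Writing a solution at a turning point as a
combination of a model solution and its derivative is the method of Langer
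and Olver \cite[Chapter~11]{O}; see \cite{A} for $\hbar$-connections.
A related regularity property of vertex operators is deduced from the
Witten-Kontsevich theorem by Givental \cite{G}. The use of projective
coordinates to globalize $P_s$ follows \cite{DM3}. The proof of
Theorem~\ref{thm:PDE} is the principal specialization of \cite{DM1},
shortened by a choice of coordinate. The step that I have not seen elsewhere
is the comparison of pole orders in Theorem~\ref{thm:regular}.

\subsection{Organization of the paper}

Section~\ref{sect:EO} sets up the integral recursion and proves the loop
equation. Section~\ref{sect:eq} derives the equation for $\Psi_\Delta$.
The Main Theorem is proved in Section~\ref{sect:WKB}.
Section~\ref{sect:two}, on which the Main Theorem does not depend, proves
Theorem~\ref{thm:PDE} and Proposition~\ref{prop:no}.

\section{Spectral curves and the integral recursion}
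\label{sect:EO}

Write $\Sigma=\Sigma_s$. Let $\sigma$ be its deck transformation and $R$ the
set of ramification points. The words \emph{even} and \emph{odd} refer to
$\sigma^*$. The form $\eta$ is odd and has a double zero at each point
of $R$.

Let $B$ be the fundamental form of the second kind on $\Sigma\times\Sigma$
\cite{Fay}. It is symmetric, and its only singularity is a double pole with
leading coefficient $1$ on the diagonal. We normalize it on the $A$-cycles
of \cite[Section~2]{DM1}. Their span is $\sigma$-invariant, so
$B(\sigma v,\sigma w)=B(v,w)$. Nothing else about the normalization will
matter.

\begin{Def}
Put $W_{0,1}=\eta$ and $W_{0,2}=B$. For $2g-1+n>0$, the
\textbf{Eynard-Orantin differentials} are
\begin{align}
\label{eq:TR}
W_{g,n+1}(v,z_{[n]})&=\sum_{p\in R}\Res_{z=p}
\frac{\int_{\sigma z}^{z}B(\,\cdot\,,v)}{4\eta(z)}\,\cR_{g,n}(z),\\
\notag
\cR_{g,n}(z)&=W_{g-1,n+2}(z,\sigma z,z_{[n]})
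+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}
W_{g_1,|I|+1}(z,z_I)\,W_{g_2,|J|+1}(\sigma z,z_J).
\end{align}
Here $[n]=\{1,\dots,n\}$, the path of integration stays near $p$, and the
primed sum omits the terms containing $W_{0,1}$.
\end{Def}

Call $(g,n)$ \emph{stable} if $2g-2+n>0$. Expanding $B(z,\cdot)$ at $z=p$,
we see by induction that a stable $W_{g,n}$ is a finite sum of products of
meromorphic $1$-forms with poles in $R$.

We quote one result on the recursion: \emph{if the ramification is simple
and $\eta-\sigma^*\eta$ has a double zero at each ramification point, then
the $W_{g,n}$ are symmetric.} This is \cite[Theorem~4.6]{EO}. The version in
\cite[Section~9]{ABCO} applies to a union of discs around $R$, and symmetry
on $\Sigma^n$ follows by analytic continuation.

The kernel of \eqref{eq:TR} is odd in $v$. By symmetry, a stable $W_{g,n}$
is odd in every variable, so its factors can be taken to be odd.

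\begin{Def}
Let $U$ be a disc and $\widetilde U=\pi^{-1}(U)$. \textbf{Free energies}
over $U$ are symmetric meromorphic functions $F_{g,n}$ on $\widetilde U^n$,
$(g,n)\ne(0,2)$, which are holomorphic away from $R$, are odd in each
variable, and satisfy $d_1\cdots d_nF_{g,n}=W_{g,n}$.
\end{Def}

An odd form has no residue at a point of $R$. Thus free energies exist: we
integrate $W_{g,n}$ factor by factor. If $U$ has a caustic they are unique,
because $\widetilde U$ is connected and an odd constant is zero.

Until the end of Section~\ref{sect:eq}, \emph{$U$ has a caustic}. We use the
coordinate $z=\sqrt x$ on $\widetilde U$, so that $\sigma z=-z$ and
$$
B(v,w)=\Big(\frac1{(v-w)^2}+b(v,w)\Big)dv\,dw
$$
with $b$ holomorphic. Let
$B^\pm(v,w)=\half\big(B(v,w)\pm B(\sigma v,w)\big)$. Put $W^-_{0,2}=B^-$, and
$W^-_{g,n}=W_{g,n}$ in all other cases.

\begin{lem}[Loop equation]
\label{lem:loop}
For $g,n\ge0$ and $z_1,\dots,z_n\in\Sigma\setminus R$, we have at $v=0$
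\begin{equation}
\label{eq:loop}
-W_{g-1,n+2}(v,\sigma v,z_{[n]})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]}}
W^-_{g_1,|I|+1}(v,z_I)\,W^-_{g_2,|J|+1}(v,z_J)=O(v^2)\,dv^2.
\end{equation}
\end{lem}

\begin{proof}
For $g=0$ and $n\le1$ this holds because $\eta=O(v^2)dv$. In the other cases
$\cR_{g,n}/\eta=h(z)dz$ with $h$ even. Since
$$
\int_{-z}^zB(\,\cdot\,,v)
=\Big(\frac1{v-z}-\frac1{v+z}+\text{holomorphic}\Big)dv,
$$
the recursion says that $W_{g,n+1}$ and $\half h(v)dv$ have the same
principal part at $v=0$. Hence $2\eta W_{g,n+1}-\cR_{g,n}=O(v^2)dv^2$.
By oddness, this expression is the left-hand side of \eqref{eq:loop}, except
for an extra term $-2B^+(v,z_1)B^+(v,z_2)$ when $(g,n)=(0,2)$. That term is
$O(v^2)dv^2$, because an even holomorphic $1$-form vanishes at $v=0$.
\end{proof}

\section{A differential equation for the wave function}
\label{sect:eq}

We write $x=z^2$ and $\xi=v^2$. The symbol $\partial_i$ denotes the
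derivative with respect to the \emph{square} of the $i$-th argument. Set
\begin{gather*}
\phi(v,w)=\frac14\int_{-v}^v\int_{-w}^w b,\qquad
H(v,w)=\phi(v,w)-\log(v+w),\qquad
\kappa(v)=\partial_1\partial_2H(v,v),\\
F_{0,2}(v,w)=\half\log\frac{v-w}{v+w}+\phi(v,w)
=\half\log(v^2-w^2)+H(v,w).
\end{gather*}
For $|w|<|v|$ we take the branch of $F_{0,2}$ that vanishes at $w=0$. The
function $H$ is symmetric, $d_1d_2F_{0,2}=B^-$, and $\partial_1F_{0,2}$ is
single-valued and odd in each variable. We also have
\begin{equation}
\label{eq:kappa}
\kappa(v)+\frac{B(v,\sigma v)}{d\xi^2}=\frac{b(v,v)-b(v,-v)}{8v^2}.
\end{equation}
This is holomorphic, since the numerator is even and vanishes at $v=0$.

A \textbf{divisor} is a finite sum $D=\sum t_i[w_i]$ with $t_i\in\bC$ and
$w_i\in\widetilde U\setminus\{0\}$. We evaluate $F_{g,n}$ on divisors by
multilinearity, and put
$$
\Phi(D)=\sum_{\text{stable}}\frac{\hbar^{2g-2+n}}{n!}F_{g,n}(D,\dots,D),
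\qquad c_D(v)=\partial_1F_{0,2}(v,D).
$$
For a function $f$ of a divisor, let
$$
\delta_vf(D)=\frac{\partial^2}{\partial t\,\partial(w^2)}
f(D+t[w])\Big|_{t=0,\ w=v}.
$$
Thus $\delta_v$ takes $F_{g,n}(D,\dots,D)$ to
$n\,\partial_1F_{g,n}(v,D,\dots,D)$.

Divide \eqref{eq:loop} by $d\xi^2=4v^2dv^2$. For small $v$, apply
$\half\int_{-z_i}^{z_i}$ along a half circle in each $z_i$, which gives the
odd primitive. Put every $z_i$ equal to $D$, and sum with the weights
$\hbar^{2g-2+n}/n!$. In view of \eqref{eq:kappa}, we find that
\begin{equation}
\label{eq:T}
T_D(\xi)=\Big(\frac{y(v)}\hbar+c_D(v)+\delta_v\Phi(D)\Big)^2
+\delta_v^2\Phi(D)+\kappa(v)
\quad\text{is holomorphic at }\xi=0.
\end{equation}
Here and below, statements about series in $\hbar$ apply to each
coefficient. The expression $T_D$ is even in $v$, and its only poles in $U$
are the points $\xi=w_i^2$.

\begin{Def}
For a divisor $\Delta=\sum t_i[w_i]$ and $0<|z|<\min|w_i|$, let
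$$
\Psi_\Delta(z)=\exp\Big(\frac{F_{0,1}(z)}\hbar+\half H(z,z)
+F_{0,2}(\Delta,z)+\Phi([z]+\Delta)\Big).
$$
For a function $f$ of $z$ and $\Delta$, let
\begin{gather*}
L_vf=2y(v)\big(c_\Delta(v)f+\delta_vf\big)
+\hbar\Big(\big(c_\Delta(v)^2+\kappa(v)\big)f
+2c_\Delta(v)\,\delta_vf+\delta_v^2f\Big),\\
\cL f=\frac1{2\pi i}\oint_{|v|=r}L_vf\,\frac{v\,dv}{v^2-x},
\qquad |z|<r<\min|w_i|,
\end{gather*}
where $\delta_v$ acts on $\Delta$ and the circle lies in $\widetilde U$.
\end{Def}

Since $y/z$ is even and nowhere zero, for $\Delta=0$ we have
\begin{equation}
\label{eq:mu}
\Psi_0=\mu(x)\Psi,\qquad
\mu=(y/2z)^{1/2}e^{\phi(z,z)/2}\in\cO(U)^\times.
\end{equation}

\begin{prop}
\label{prop:eq}
$P_s\Psi_\Delta=\hbar\,\cL\Psi_\Delta$.
\end{prop}

\begin{proof}
Let $D=[z]+\Delta$ and
$$
A(v,z)=\frac{y(v)}\hbar+\partial_1H(v,z)+c_\Delta(v)+\delta_v\Phi(D).
$$
This is holomorphic near $v=z$. The chain rule gives
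$(\log\Psi_\Delta)'=A(z,z)$ and
$\partial_2A(z,z)=\kappa(z)+\delta_z^2\Phi(D)$. Now
$$
T_D(\xi)=\Big(\frac1{2(\xi-x)}+A(v,z)\Big)^2+\delta_v^2\Phi(D)+\kappa(v),
$$
so the constant term of the Laurent series of $T_D$ at $\xi=x$ is
$$
\big(A^2+\partial_1A+\partial_2A\big)(z,z)=\Psi_\Delta''/\Psi_\Delta.
$$
By \eqref{eq:T}, $T_D$ has no other pole in $|\xi|\le r^2$. Therefore
$$
\frac{\Psi_\Delta''}{\Psi_\Delta}
=\frac1{2\pi i}\oint_{|\xi|=r^2}\frac{T_D(\xi)\,d\xi}{\xi-x}
=\frac1{2\pi i}\oint_{|v|=r}T_D(v^2)\frac{v\,dv}{v^2-x}.
$$
On the contour we have
$c_D(v)+\delta_v\Phi(D)=c_\Delta(v)+\delta_v\log\Psi_\Delta$ and
$\delta_v^2\Phi(D)=\delta_v^2\log\Psi_\Delta$. Substitution in \eqref{eq:T}
gives $\hbar^2T_D\Psi_\Delta=-s(\xi)\Psi_\Delta+\hbar L_v\Psi_\Delta$.
Integrating, we obtain
$\hbar^2\Psi_\Delta''=-s(x)\Psi_\Delta+\hbar\cL\Psi_\Delta$.
\end{proof}

\begin{rem}
\label{rem:L}
Only two properties of $\cL=\cL_0+\hbar\cL_1$ will be used. First, it
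commutes with multiplication by functions of $z$ that do not depend on
$\Delta$. Second, suppose that $f$ is holomorphic in $(x,t_i,w_i)$ for
$0<|x|<\min|w_i|^2$, and has a pole of order at most $N$ at $x=0$
\emph{for every} $\Delta$. Then the same bound holds for $\cL_0f$ and
$\cL_1f$. Indeed, a Laurent coefficient that vanishes identically in
$\Delta$ is killed by $\delta_v$, and $1/(v^2-x)$ is holomorphic at $x=0$.
\end{rem}

\section{The WKB method and the quantum curve}
\label{sect:WKB}

Let $U$ be any disc. We recall the WKB solution of $P_s$. The Riccati
equation $\hbar u'+u^2+s=0$ has a unique solution
$u=y-\hbar y'/2y+\cdots$. Its coefficients are meromorphic on
$\widetilde U$, with poles in $R$. Let $u_+$ and $u_-=y+O(\hbar^2)$ be its
even and odd parts. The odd part of the equation reads
$\hbar u_-'+2u_+u_-=0$. Hence
$$
\psi=u_-^{-1/2}\exp\Big(\frac1\hbar\int u_-\,dx\Big)
$$
satisfies $\hbar\psi'=u\psi$ and $P_s\psi=0$. The form $u_-dx$ is odd, and
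we take an odd primitive of it with leading term $F_{0,1}$. Then
$\Psi/\psi=1+O(\hbar)$ is a power series whose coefficients are meromorphic
on $\widetilde U$, with poles in $R$.

A power series $f=f_++f_-$ with meromorphic coefficients can be written in
exactly one way as $\alpha+\beta u$ with $\alpha$ and $\beta$ even. Namely,
\begin{equation}
\label{eq:ab}
\beta=f_-/u_-,\qquad\alpha=f_+-\beta u_+.
\end{equation}
We regard $\alpha$ and $\beta$ as functions of $x$. The point of the proof
is that for $f=\Psi/\psi$ they have no pole.

\begin{thm}
\label{thm:regular}
We have $\Psi=\alpha\psi+\beta\,\hbar\psi'$ with
$\alpha,\beta\in\cO(U)[[\hbar]]$, and $\alpha\equiv1$, $\beta\equiv0$
modulo $\hbar$.
\end{thm}

\begin{proof}
By \eqref{eq:ab}, only holomorphy at a caustic is in question. By
\eqref{eq:mu}, it suffices to prove this for the coefficients of
$$
\Psi_\Delta=\alpha\psi+\beta\,\hbar\psi',\qquad
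\alpha=\sum_{k\ge0}\hbar^k\alpha_k(x,\Delta),\quad
\beta=\sum_{k\ge0}\hbar^k\beta_k(x,\Delta).
$$
We treat all $\Delta$ at once. Insert this expression in
Proposition~\ref{prop:eq}, use $\hbar^2\psi''=-s\psi$, and compare the
coefficients of $\hbar\psi'$ and of $\psi$. The result is
\begin{equation}
\label{eq:system}
2\alpha'+\hbar\beta''=\cL\beta,\qquad
\hbar\alpha''-2s\beta'-s'\beta=\cL\alpha.
\end{equation}
Let $k\ge0$, and assume that $\alpha_j$ and $\beta_j$ are holomorphic at
$x=0$ for all $j<k$ and all $\Delta$. By Remark~\ref{rem:L}, modulo
functions holomorphic at $x=0$,
\begin{equation}
\label{eq:polar}
2\alpha_k'\equiv\cL_0\beta_k,\qquad
2s\beta_k'+s'\beta_k\equiv-\cL_0\alpha_k.
\end{equation}

Let $M,N\ge0$ be the largest pole orders of $\alpha_k$ and $\beta_k$ at
$x=0$ as $\Delta$ varies. They are finite. Indeed, $F_{0,2}(\Delta,z)$ is
holomorphic at $z=0$, only finitely many stable $F_{g,n}$ contribute at
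order $\hbar^k$, and each of them is a finite sum of products of fixed
meromorphic functions.

If $M>0$, the first relation in \eqref{eq:polar} gives $M+1\le N$. Since $s$
has a simple zero, the operator $2s\,d/dx+s'$ takes $x^{-N}$ to
$(1-2N)s'(0)x^{-N}+\cdots$, with a nonzero leading coefficient. So if $N>0$,
the second relation gives $N\le M$. These two implications force $M=N=0$,
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $x$ and $\tilde x$ be two projective coordinates, and let
$\lambda=(d\tilde x/dx)^{1/2}$ be the transition function given by the
square root of $K_C$. We have $(1/\lambda)''=0$ and
$\tilde s=\lambda^{-4}s$, so the two operators \eqref{eq:P} satisfy
$\widetilde P_s\circ\lambda=\lambda^{-3}P_s$. Right multiplication by the
cocycle $\lambda$ therefore glues the modules $\cD^\hbar/\cD^\hbar P_s$.
Each of them is free on $1$ and $\hbar\,d/dx$.

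(2) With $\alpha,\beta$ as in Theorem~\ref{thm:regular}, consider the
section $e=\alpha+\beta\hbar\,d/dx$ of $E_s|_U$. Modulo $\hbar$, the
sections $e$ and $(\hbar\,d/dx)e$ reduce to the basis $1$, $\hbar\,d/dx$.
Hence they form a basis too. Expressing $(\hbar\,d/dx)^2e$ in this basis
gives an operator $P_{s,U}$ with $P_{s,U}\,e=0$, $a_1\equiv0$ and
$a_2\equiv s$. The map $1\mapsto e$ is an isomorphism
$\cD^\hbar/\cD^\hbar P_{s,U}\cong E_s|_U$. The relation $P_{s,U}\,e=0$ means
that $P_{s,U}\circ(\alpha+\beta\hbar\,d/dx)\in\cD^\hbar P_s$. Applying this
operator to $\psi$, we get $P_{s,U}\Psi=0$. The operator is unique because
$1$ and $\hbar\Psi'/\Psi=y+O(\hbar)$ are linearly independent over the even
series.

(3) Without a caustic, $\widetilde U$ consists of two sheets. On one of them
write $\log(\psi/\Psi)=\sum_{m\ge2}\hbar^{m-1}f_m$. Add $m!\sum_if_m(z_i)$
to $F_{0,m+1}$ on that sheet, and extend by oddness. We obtain new free
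energies, for which $\Psi=\psi$ on the chosen sheet. Up to a constant
factor, passing to the other sheet replaces $\hbar$ by $-\hbar$ in
\eqref{eq:Psi}. Thus $P_s\Psi=0$ on both sheets.

Finally, choose $V$ contractible and so small that the zeros of $s$ remain
simple, and transport the $A$-cycles over $V$. Then $B$ is holomorphic in
$s$ \cite{Fay}. So are the $W_{g,n}$, the free energies and $\psi$, provided
that any free constants of integration are chosen holomorphically. By
\eqref{eq:ab}, $\alpha$ and $\beta$ are holomorphic in $(x,s)$ away from the
caustics. By Theorem~\ref{thm:regular} and Cauchy's formula in $x$, they are
holomorphic across the caustics as well. The same then holds for $a_1$
and $a_2$.
\end{proof}

\begin{rem}
The recursion enters only at the caustics. Away from them, (2) is linear
algebra and (3) is a choice of constants of integration. At a caustic there
is no such freedom, and Theorem~\ref{thm:regular} determines the principal
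part of each $S_m$, $m\ge2$, from the preceding terms. For example, $S_2$
has the same principal part as the corresponding term of $\log\psi$.
\end{rem}

\section{The differential recursion and the integral recursion}
\label{sect:two}

Let $\omega^{a-b}$ be the normalized differential of the third kind with
residues $1$ at $a$ and $-1$ at $b$. The differential recursion of
\cite[(4.7)]{DM1} is the following system for $2g-2+n\ge2$, in which a hat
marks an omitted index:
\begin{multline}
\label{eq:PDE}
d_1F_{g,n}(z_{[n]})=-\sum_{j=2}^n\omega^{z_j-\sigma z_j}(z_1)
\left[\frac{d_1F_{g,n-1}(z_{[\hat\jmath]})}{2\eta(z_1)}
-\frac{d_jF_{g,n-1}(z_{[\hat1]})}{2\eta(z_j)}\right]\\
-\frac{d_{v_1}d_{v_2}}{2\eta(z_1)}
\Bigg[F_{g-1,n+1}(v_1,v_2,z_{[\hat1]})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[\hat1]}}^{\text{stable}}
F_{g_1,|I|+1}(v_1,z_I)F_{g_2,|J|+1}(v_2,z_J)\Bigg]_{v_1=v_2=z_1}.
\end{multline}

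\begin{proof}[Proof of Theorem~\ref{thm:PDE}]
Use the coordinate $\tau=S_0$, in which $\eta=d\tau$. Denote $d/d\tau$ by a
dot, and let $G_{g,n}=\partial F_{g,n}/\partial\tau_1$. The form
$\omega^{z_j-\sigma z_j}(z_1)$ has the polar part
$d\tau_1/(\tau_1-\tau_j)$, and the bracket that multiplies it vanishes at
$\tau_1=\tau_j$. So when all the variables are equal, \eqref{eq:PDE} becomes
$$
2G_{g,n}+(n-1)\frac{\partial G_{g,n-1}}{\partial\tau_1}
+\frac{\partial G_{g-1,n+1}}{\partial\tau_2}
+\sum^{\text{stable}}G_{g_1,|I|+1}G_{g_2,|J|+1}=0.
$$
Multiply by $\hbar^{2g-3+n}/(n-1)!$ and sum over $2g-2+n\ge2$. In terms of
$$
\theta=\sum_{m\ge2}\hbar^{m-1}\dot S_m
=\sum_{\text{stable}}\frac{\hbar^{2g-2+n}}{(n-1)!}G_{g,n}(\tau,\dots,\tau),
$$
the first term gives $2\theta/\hbar-2\dot S_2$, the next two give
$\dot\theta$ by the chain rule, and the last gives $\theta^2$. Hence
$\chi=y^{1/2}\Psi$, for which $\dot\chi/\chi=1/\hbar+\theta$, satisfies
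$\hbar^2\ddot\chi=(1+2\hbar^2\dot S_2)\chi$. The theorem follows from
Liouville's identity
$(y^{-1/2}\chi)''=y^{3/2}\ddot\chi+(y^{-1/2})''\chi$, together with
$y^2=-s$ and $y^2\dot S_2=S_0'S_2'$.
\end{proof}

The free energies of the integral recursion behave differently, because
they have periods.

\begin{proof}[Proof of Proposition~\ref{prop:no}]
Let $p$ be the ramification point over the disc. The form $B(p,\cdot)$ has
one double pole and no other pole. It is not exact, for otherwise $\Sigma$
would have a map of degree $1$ to $\mathbb{P}^1$. Choose a loop $\Gamma$ in
$\Sigma\setminus R$, based in $\widetilde U$, on which its period is not
zero. For $m\ge1$ put
$$
\nu_m(v)=\oint_\Gamma\cdots\oint_\Gamma W^-_{0,m+1}(v,\cdot,\dots,\cdot).
$$
Since $B^+(p,\cdot)=0$, the form $\nu_1$ is holomorphic and nonzero at $p$.
Integrating \eqref{eq:loop} over $\Gamma^n$ for $g=0$ and $n=2,3$, we find
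$$
\eta\,\nu_2+\nu_1^2=O(v^2)dv^2,\qquad
\eta\,\nu_3+3\nu_1\nu_2=O(v^2)dv^2.
$$
So $\nu_2$ and $\nu_3$ have poles of orders $2$ and $4$ at $p$. In
particular, neither of them is zero.

A stable $F_{g,n}$ is a finite sum of products of $n$ Abelian integrals.
Continuing $k$ times along $\Gamma$ adds to each integral $k$ times its
period. For $m\ge2$, the form
$$
dS_m=\sum_{2g-2+n=m-1}\frac{1}{(n-1)!}\,(d_1F_{g,n})(z,\dots,z)
$$
thus becomes a polynomial in $k$ of degree at most $m$. Only
$(g,n)=(0,m+1)$ contributes to $k^m$, with the coefficient $\nu_m/m!$.
Consequently $dS_2$ has degree exactly $2$ in $k$, and $dS_3$ has degree
exactly $3$. In particular $dS_2$ is not single-valued.

(a) In any coordinate, the coefficient of $\hbar^3$ in $P_s\Psi/\Psi$ is
$S_2''+2S_1'S_2'+2S_0'S_3'$. Its vanishing is equivalent to
$$
dS_3=-d\Big(\frac{dS_2}{2\eta}\Big).
$$
This identity would persist under continuation along $\Gamma$. But its
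left-hand side has degree $3$ in $k$, and its right-hand side has degree at
most $2$.

(b) The series $\hbar\Psi'/\Psi=\sum\hbar^mS_m'$ would be a solution $u$ of
$\hbar u'+u^2+a_1u+a_2=0$ with leading term $y$. This equation expresses
$2yS_m'$ as a polynomial over $\bC(C)$ in $S_0',\dots,S_{m-1}'$ and their
derivatives. Then $dS_2$ would be a rational form on $\Sigma$, which it is
not.
\end{proof}

\end{document}
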